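\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Embeddings of typical interval exchange transformations]{The embeddings of a typical interval exchange transformation into planar piecewise isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ashwin, Goetz, Peres and Rodrigues proved that a minimal exchange of two intervals embeds continuously into a planar \emph{piecewise isometry} (PWI) only along lines and circles. We find the form of all continuous embeddings of almost every \emph{interval exchange transformation} (IET), for every irreducible permutation. Up to similarity they are the curves $\int e^{i\phi}(dx+i\,dv)$, where $\phi$ and $v$ lie in a space whose dimension is the genus, and their H\"older exponents have sum greater than one. Every such pair occurs once $\phi$ is scaled down. It follows that an embedded curve is either $C^1$ or has box dimension $2-\alpha$, where $\alpha<1$ is a Kontsevich--Zorich exponent. We also prove that, for every irreducible permutation, a Baire generic IET embeds only along lines and circles.
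\end{abstract}

\maketitle

\section{Introduction}

An \emph{interval exchange transformation} (IET) cuts an interval into pieces and reorders them. A planar \emph{piecewise isometry} (PWI) moves finitely many convex sets by rigid motions. Numerical studies of PWIs show invariant curves, often very irregular, on which the dynamics looks like an IET \cite{AG05,AGPR}. This paper determines which curves can carry a typical IET.

Fix an irreducible permutation $\pi$ of $\{1,\dots,d\}$ and let $\Delta=\{\mu\in\R_+^d:\sum\mu_j=1\}$. Define an antisymmetric matrix $\Omega$ by
$$(\Omega w)_j=\sum_{\pi(k)<\pi(j)}w_k-\sum_{k<j}w_k .$$
Its rank is $2g$, where $g$ is the \emph{genus} of $\pi$. For $\mu\in\Delta$ put $x_j=\mu_1+\dots+\mu_j$, $I_j=[x_{j-1},x_j)$ and $\tau=\Omega\mu$. The $d$-IET $f=f_\mu$ of $I=[0,1)$ is given by $f(x)=x+\tau_j$ on $I_j$.

A \emph{$d$-PWI} consists of disjoint convex \emph{atoms} $X_1,\dots,X_d\subset\C$ and a map $T$ equal to $e^{i\theta_j}z+\lambda_j$ on $X_j$. Following \cite{AGPR}, a \emph{continuous embedding} of $f$ into $T$ is a continuous injection $h:I\to\C$ such that
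$$h(I_j)\subset X_j\quad\text{and}\quad h\circ f=T\circ h .$$
It is \emph{trivial} if it maps the intervals $I_j$ at constant speed onto segments, or onto circular arcs. Since $f(I_d)$ ends inside $I$, every continuous embedding extends continuously to $[0,1]$.

Ashwin, Goetz, Peres and Rodrigues \cite{AGPR} proved that minimal $2$-IETs have only trivial continuous embeddings, and that a $3$-PWI carries at most one non-trivially embedded minimal $3$-IET with a given permutation. They asked which PWIs carry a given IET, and how irregular the embeddings can be. The closest later result is due to Peres and Rodrigues \cite{PR}. For almost every IET of genus $g\ge2$ they constructed non-trivial isometric embeddings, for a $g$-dimensional set of angles. Polygonal invariant curves of particular PWIs are constructed in \cite{AG06,CAR}. These are existence results, and they leave open what other embeddings there may be.

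To state our answer, let $V=V(f)$ be the space of continuous functions $\psi:[0,1]\to\R$ such that $\psi(0)=0$ and $\psi\circ f-\psi$ is constant on each $I_j$. Write $\partial\psi\in\R^d$ for the vector of these constants. This is the space of invariant finitely additive measures studied by Bufetov \cite{Bu}. It always contains the linear functions. Let $\alpha(\psi)\in[0,1]$ denote the supremum of the H\"older exponents of a function $\psi$, with $\alpha(0)=1$. For almost every $\mu$, the space $V$ has dimension $g$, and the values of $\alpha$ on $V$ are the positive Kontsevich--Zorich exponents
$$1=\alpha_1>\alpha_2>\dots>\alpha_g>0 .$$
We call a pair $\phi,v\in V$ \emph{admissible} if $\alpha(\phi)+\alpha(v)>1$. For such a pair the Young integral \cite{Yo}
\begin{equation}\label{e:h}
h_{\phi,v}(x)=\int_0^x e^{i\phi(y)}\,\big(dy+i\,dv(y)\big)
\end{equation}
is defined. We prove the following for every irreducible permutation.
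\begin{itemize}
\item Theorem~\ref{t:main} is our main result. For almost every $\mu$, \emph{every} continuous embedding of $f_\mu$ into a $d$-PWI equals $a+b\,h_{\phi,v}$, with $a,b\in\C$ and $(\phi,v)$ admissible. No regularity of the curve and no smallness of the angles is assumed.
\item Theorem~\ref{t:exist} is the converse. Every admissible pair gives an embedding once $\phi$ is scaled down. So the strict inequality $\alpha(\phi)+\alpha(v)>1$ is the exact condition.
\item By Corollaries~\ref{c:reg} and~\ref{c:unique}, almost every IET of genus one, and in particular almost every $3$-IET, has only trivial embeddings. In any genus, an embedding of a typical IET is either $C^1$ or has box dimension $2-\alpha_k$ for some $k\ge2$. It is the only embedding of that IET into that PWI unless $\phi$ is linear.
\item Theorem~\ref{t:generic} says that for a residual set of $\mu$ all continuous embeddings are trivial. Thus the $2$-IET theorem of \cite{AGPR} holds for every $d$ in the sense of category, although it fails in the sense of measure when $g\ge2$.
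\end{itemize}

The curves with $v=0$ form a $g$-dimensional family parametrized by arc length, as in \cite{PR}. When $v$ is not linear, no subarc is rectifiable. The main work is to exclude the case $\alpha(\phi)+\alpha(v)\le1$. Convexity of the atoms forces the curve to advance, across the direction in which it oscillates, by at least a multiple of the product of the oscillations of $\phi$ and $v$. We show that in this case the curve cannot advance fast enough at all scales.

In Section~\ref{s:family} we recall Rauzy--Veech induction, describe $V$ and construct the embeddings. In Section~\ref{s:runs} we bound the angles of an embedding and treat generic IETs. Section~\ref{s:erg} contains two probabilistic estimates. In Section~\ref{s:class} we prove the classification and its corollaries. Section~\ref{s:disc} discusses the hypotheses and what remains open.

\section{Renormalization and a family of embeddings}\label{s:family}

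In this section we collect the facts that we need on suspensions and induction, for which we refer to \cite{Ve,Vi,Yz}. We then show that \eqref{e:h} defines embeddings.

\subsection{Suspensions} Let $\mathcal C$ be the cone of $\zeta\in\R^d$ with $\sum_{j\le k}\zeta_j>0>\sum_{\pi(j)\le k}\zeta_j$ for $1\le k<d$. For $\zeta\in\mathcal C$, Veech's zippered rectangles give a translation surface $S(\mu,\zeta)$ of genus $g$ with a finite singular set $\Sigma$. These surfaces fill an open subset of a stratum. The map $f_\mu$ is the first return of the vertical flow to a horizontal segment that starts in $\Sigma$. The return times are the entries of $-\Omega\zeta$, and the area is $\ip{\tau}{\zeta}$.

Counting passages through the rectangles identifies $H_1(S\setminus\Sigma,\Z)$ with $\Z^d$. A class $c$ has holonomy $-(\ip{\Omega\mu}{c},\ip{\Omega\zeta}{c})$, and it vanishes in $H_1(S,\Z)$ exactly when $\Omega c=0$.

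\subsection{Induction} Let $\PP$ be normalized Lebesgue measure on $\Delta$. We say that $\mu$, or $f_\mu$, is \emph{typical} if it lies in a set of full measure which we shall reduce countably many times, always independently of any embedding. A typical $f$ is minimal, and no forward orbit of a discontinuity hits a discontinuity \cite{Ke}.

We use the labelled Rauzy diagram. At each step of the induction, $I$ is partitioned into $d$ towers over the intervals of the induced map. A step removes a right-hand part of the winner's tower and adds it to the loser's. Hence, at every step,
\begin{equation}\label{e:floor}
\text{the tower with label $l$ has a floor whose left endpoint is $x_{l-1}$.}
\end{equation}
The matrix $A$ of a loop at $\pi$ lies in $SL(d,\Z)$ and satisfies $A^T\Omega A=\Omega$. These matrices act on $\ker\Omega$ through a finite group. One loop is of special use: the last interval wins once against each label $k$ with $\pi(k)>\pi(d)$. We denote both this loop and its matrix by $D$, so that
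$$Dw=w-\ip{\Omega w}{e_d}\,e_d .$$

Fix a loop $\gamma$ at $\pi$ that is neat and strongly positive in the sense of \cite{AGY}. Its matrix $\Gamma$ has positive entries, and two occurrences of $\gamma$ in a path cannot overlap. Cut the Rauzy path of $\mu$ into \emph{blocks}, after each occurrence of $\gamma$. Any path from $\pi$ that ends with $\gamma$ is a concatenation of blocks. Let $A_0,A_1,\dots$ be the matrices of the blocks, which are positive, and let $\F_n$ be generated by the first $n$ blocks. Put
$$A_{m,n}=A_m\cdots A_{n-1},\qquad w^{(n)}=A_{0,n}^{-1}w\quad(w\in\C^d).$$

At \emph{level $n$} we have an induced IET $f_n$ of $[0,\eps_n)$, with permutation $\pi$, intervals $I_j^{(n)}$, lengths $\mu^{(n)}$ and return times $q^{(n)}=A_{0,n}^T(1,\dots,1)$. Each floor of level $n$ has length at least $\eps_{n+1}$. Since blocks end with $\gamma$, the vector $q^{(n)}$ is \emph{balanced}: the ratios of its entries are bounded by a constant that depends only on $\gamma$. So $|q^{(n)}|\asymp1/\eps_n$. We use two further facts.

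\smallskip
(P1) Given $\F_n$, the vector $\mu^{(n)}/\eps_n$ has density proportional to $\ip{q^{(n)}}{\cdot}^{-d}$, and hence between $1/C$ and $C$. The shift on blocks has an ergodic invariant probability equivalent to $\PP$. There is $s_0>0$ with $\EE\|A_0\|^{s_0}<\infty$ \cite[Theorem 4.7]{AGY}.

\smallskip
(P2) For typical $\mu$ we have $\eps_n=e^{-\chi n+o(n)}$ with $\chi>0$, and $\|A_n\|=e^{o(n)}$. By \cite{Fo,AV}, the Oseledets splitting over the natural extension is
$$\R^d=E_1\oplus\dots\oplus E_g\oplus\ker\Omega\oplus E_{-g}\oplus\dots\oplus E_{-1},$$
where $E_{\pm k}$ is a line on which $|w^{(n)}|=\eps_n^{\pm\alpha_k+o(1)}$. The projections of the splitting at level $n$ have norm $e^{o(n)}$. The space $V_k=E_1\oplus\dots\oplus E_k$ depends only on $\mu$, and $V_1=\R\mu$. We put $V_0=0$.

\smallskip
We shall also use the following \emph{recurrence principle}. For any events $\mathcal E_n$, almost surely on the set where $\limsup\PP(\mathcal E_n\mid\F_n)>0$, infinitely many $\mathcal E_n$ occur. This is L\'evy's zero--one law applied to the sets $\bigcup_{n\ge m}\mathcal E_n$.

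\subsection{Almost additive functions} Two compact intervals are \emph{equivalent} if they are joined by a chain of moves $J\leftrightarrow J+\tau_j$ with $J\subset\overline{I_j}$. A function $F$ of intervals is \emph{invariant} if it is constant on equivalence classes. We then write $F^{(n)}\in\C^d$ for its values on the closures of the $I_j^{(n)}$.

We set $\psi([x,y])=\psi(y)-\psi(x)$. Thus $V$ consists of the continuous $\psi$ with $\psi(0)=0$ and invariant increments. For these, $\psi^{(n)}=A_n\psi^{(n+1)}$ and $\partial\psi=\Omega\psi^{(0)}$. The notation $O^*(t^\beta)$ means $O(t^{\beta'})$ for every $\beta'<\beta$.

Part (a) of the next lemma is essentially contained in \cite{Bu}. Part (b) is a version of the sewing lemma of rough path theory \cite{Gub}, in which invariance replaces the condition $\beta>1$.

\begin{lemma}\label{l:sew}
Let $f$ be typical.

(a) The map $\psi\mapsto\psi^{(0)}$ identifies $V$ with $V_g$, and $\alpha(\psi)=\alpha_k$ on $V_k\setminus V_{k-1}$.

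(b) Let $F$ be invariant, with $F(J)\to0$ as $|J|\to0$. Suppose that $\beta>0$ and that
\begin{equation}\label{e:defect}
F([x,z])-F([x,y])-F([y,z])=O^*(|z-x|^\beta)\qquad(x\le y\le z).
\end{equation}
Then $F(J)=\Psi(J)+O^*(|J|^\beta)$ for some $\Psi\in V+iV$.
\end{lemma}

\begin{proof}
We first claim that if $F$ is as in (b) and $F^{(n)}=O^*(\eps_n^\beta)$, then $F(J)=O^*(|J|^\beta)$. Let $M_n$ be the supremum of $|F(J)|$ over the intervals that lie in a floor of level $n$ and share an endpoint with it. Such an interval consists of at most $C\|A_n\|$ floors of level $n+1$ and one interval of the same kind at level $n+1$. So $M_n\le M_{n+1}+O^*(\eps_n^\beta)$. Since $M_n\to0$, we get $M_n=O^*(\eps_n^\beta)$. An interval with $\eps_{n+2}<|J|\le\eps_{n+1}$ lies in two adjacent floors of level $n$. Hence $|F(J)|\le 2M_n+O^*(\eps_n^\beta)$, which proves the claim.

(a) If $\psi\in V$, then $\psi^{(n)}\to0$, so $\psi^{(0)}\in V_g$. The vectors $\psi^{(n)}$ determine $\psi$. Conversely, let $w\in V_g$. Let $\psi_n$ vanish at $0$ and be affine on each floor of level $n$, with increment $w^{(n)}_j$ on the floors of tower $j$. Then $|\psi_{n+1}-\psi_n|\le C\|A_n\||w^{(n+1)}|$, so $\psi_n$ converges uniformly to a function $\psi$ with these increments at all levels. The map $f$ sends all but $d$ floors of level $n$ to floors of the same tower. Letting $n\to\infty$ gives $\psi\in V$. If $w\in V_k\setminus V_{k-1}$, then $\alpha(\psi)\le\alpha_k$ by (P2), and $\alpha(\psi)\ge\alpha_k$ by the claim.

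(b) By \eqref{e:defect}, $F^{(n+1)}=A_n^{-1}F^{(n)}+O^*(\eps_n^\beta)$. Project this recursion to an Oseledets space on which vectors have size $\eps_n^{a+o(1)}$. Transport the errors to level $n$, and sum them over later levels if $a<\beta$ and over earlier levels if $a\ge\beta$. In both cases the sum is $O^*(\eps_n^\beta)$. So $F^{(n)}=w^{(n)}+O^*(\eps_n^\beta)$ for some $w\in\C^d$. Since $F^{(n)}\to0$, part (a) gives $w=\Psi^{(0)}$ with $\Psi\in V+iV$. Now apply the claim to $F-\Psi$.
\end{proof}

\begin{theorem}\label{t:exist}
Let $f$ be typical and let $(\phi,v)$ be admissible. For all small real $s$, the curve $h_{s\phi,v}$ is a continuous embedding of $f$ into a $d$-PWI whose atoms are convex polygonal regions that partition $\C$. For all large $n$, the curve $h_{\phi,v}$ itself restricts to such an embedding of $f_n$.
\end{theorem}

\begin{proof}
Let $h=h_{s\phi,v}$ and $\theta=s\,\partial\phi$. A change of variable gives $h(J+\tau_j)=e^{i\theta_j}h(J)$ for $J\subset \overline{I_j}$, where $h(J)$ denotes the increment. So $h\circ f=e^{i\theta_j}h+\lambda_j$ on $I_j$ for some $\lambda_j$.

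Choose $\beta<\alpha(\phi)$ and $\beta'<\alpha(v)$ with $\beta+\beta'>1$. Young's inequality \cite{Yo} states that
\begin{equation}\label{e:young}
\Big|\int_x^y(F-F(x))\,dG\Big|\le C_{\beta,\beta'}[F]_\beta[G]_{\beta'}|y-x|^{\beta+\beta'},
\end{equation}
where the brackets are H\"older seminorms on the interval of integration. Hence, for all $x,y\in[0,1]$,
\begin{equation}\label{e:local}
e^{-is\phi(x)}\big(h(y)-h(x)\big)=y-x+i\big(v(y)-v(x)\big)+O\big(|s|\,|y-x|^{\beta+\beta'}\big).
\end{equation}
For small $s$ the real part has the strict sign of $y-x$. So $h$ is injective on $[0,1]$. Moreover $h(y)$ lies in the half-plane
$$H_l=\{z:\Re\big(e^{-is\phi(x_l)}(z-h(x_l))\big)\ge0\}\qquad(1\le l<d)$$
exactly when $y\ge x_l$. Put $H_d=\emptyset$ and take the atoms $X_l=(H_1\cap\dots\cap H_{l-1})\setminus H_l$. For $s=1$ the same argument applies on $[0,\eps_n]$ when $n$ is large.
\end{proof}

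\section{Runs, rotation angles and embeddings of generic IETs}\label{s:runs}

In this section we show that nearly periodic orbits restrict the angles of an embedding. Convexity of the atoms is not used here.

An \emph{$N$-run} of $f$, for an integer $N\ge1$, is a non-degenerate compact interval $J$ whose points share an itinerary of some length $p\ge1$, such that $f^p$ translates $J$ by a number $t$ with $N|t|\le|J|$. Its \emph{class} $c\in\Z^d$ counts the letters of the itinerary, so $t=\ip{\tau}{c}$. If $t=0$ and $p$ is the least period, we speak of a \emph{periodic interval}. If $f_\mu$ has a periodic interval of class $c$, then for each $N$ all nearby IETs have an $N$-run of class $c$.

Let $h$ be a continuous embedding, and choose a continuous argument $\vartheta(x,y)$ of $h(y)-h(x)$ on $\{0\le x<y<1\}$. For $x<y$ in $I_j$, the difference $\vartheta(fx,fy)-\vartheta(x,y)$ is a constant congruent to $\theta_j$. \emph{From now on $\theta_j$ denotes this real number.}

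\begin{lemma}\label{l:run}
If $f$ is minimal and has an $N$-run of class $c$, then $N|\ip{\theta}{c}|\le2\pi$.
\end{lemma}

\begin{proof}
Replacing $f^p$ by its inverse if necessary, we may take $t>0$. There are a point $x$ and an isometry $G$ such that $h(y+t)=G(h(y))$ for $y\in[x,x+Nt]$, and
$$\omega:=\vartheta(x+t,x+2t)-\vartheta(x,x+t)=\pm\ip{\theta}{c}.$$
If $G$ is a translation, then $\vartheta(y,y+t)$ is constant and $\omega=0$. Otherwise $G$ has a centre $z_0$, and $h(y+t)-h(y)=(e^{i\omega}-1)(h(y)-z_0)$. So $h-z_0$ has a continuous logarithm $\Lambda$ on $[x,x+(N+1)t]$, and $\Lambda(y+t)=\Lambda(y)+i\omega$. The image of $\Lambda$ is $\bigcup_{k=0}^N(K+ik\omega)$, where $K$ is the image of $[x,x+t]$.

Hopf's chord theorem \cite{Ho} says that a plane continuum with a vertical chord of length $a+b$, where $a,b\ge0$, has one of length $a$ or one of length $b$. Suppose $N|\omega|>2\pi$, and write $2\pi=m|\omega|+r$ with $0\le m<N$ and $0\le r<|\omega|$. Then $K$ has a vertical chord of length $r$ or $|\omega|-r$. In either case two values of $\Lambda$ differ by $2\pi i$. This contradicts the injectivity of $h$.
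\end{proof}

Let $\zeta^*_j=\pi(j)-j$, which defines a vector in $\mathcal C$ with sum zero, and write $S_\mu=S(\mu,\zeta^*)$. This surface is glued from a polygon with sides $(\mu_j,\zeta_j^*)$. So a small horizontal shear takes $S_\mu$ to $S_{\mu+s\zeta^*}$ and preserves classes. The next lemma gives forms of two known facts; compare \cite{Mo} for (a) and \cite{KZ} for (b).

\begin{lemma}\label{l:dense}
(a) Every non-empty open subset of $\Delta$ contains a non-empty open set $\mathcal U$ with the following property. For some basis $c_1,\dots,c_d$ of $\R^d$, all $\mu\in\mathcal U$ and all $k$, the map $f_\mu$ has a $1$-run of class $c_k$ and $S_\mu$ has a cylinder of class $c_k$.

(b) Let $a=Ae_d$, where $A$ is a product of block matrices. If $\mu\in\Delta$ is proportional to $a$, then $S_\mu$ is a single vertical cylinder of class $a$. These $\mu$ are dense in $\Delta$.
\end{lemma}

\begin{proof}
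(a) If all orbits of $f_\mu$ are periodic, then $\mu$ is a linear combination of the classes of its periodic intervals, the coefficients being the widths of the periodic towers. Given $c_1,\dots,c_k$ with $k<d$, choose a rational $\mu$ in the current open set and outside their span. Then $f_\mu$ has a periodic interval whose class $c_{k+1}$ is outside the span. The run and the cylinder that it defines persist on a smaller open set.

(b) Let $\mu'$ tend to $e_d$ in $\R^d_+$. The last tower of $f_{A\mu'}$ converges to a periodic tower of $f_a$ of width $1$ and class $a$, which fills the whole interval. Density holds because, for typical $\mu$, the cones $A_{0,n}\R^d_+$ shrink to the ray of $\mu$.
\end{proof}

\begin{theorem}\label{t:generic}
For every irreducible $\pi$ there is a residual set of $\mu\in\Delta$ for which every continuous embedding of $f_\mu$ into a $d$-PWI is trivial.
\end{theorem}

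\begin{proof}
Let $B(\mu)$ be the space of $\theta\in\R^d$ for which $N|\ip{\theta}{c}|$ is bounded over all $N$ and all classes $c$ of $N$-runs. It contains $\tau$. We show that $B(\mu)=\R\tau$ on a residual subset of each set $\mathcal U$ from Lemma~\ref{l:dense}(a).

Fix $k$, and take $\mu\in\mathcal U$ as in Lemma~\ref{l:dense}(b), not proportional to $c_k$. The Dehn twist in the single vertical cylinder of $S_\mu$ is affine. Its powers carry the cylinder $c_k$ to cylinders of class $c_k+na$ for arbitrarily large $n>0$. Their directions tend to the vertical. After a shear that tends to the identity, we find that $f_{\mu+s_n\zeta^*}$ has a periodic interval of class $c_k+na$. Note that $a\in\operatorname{span}(\mu+s_n\zeta^*,\zeta^*)$. So, for each $k$ and $N$, an open dense set of $\mu\in\mathcal U$ have an $N$-run whose class $c$ satisfies
$$|c|>N,\qquad \operatorname{dist}\big(c-c_k,\operatorname{span}(\mu,\zeta^*)\big)<1/N .$$

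Let $\mu$ lie in all these sets, and let $\theta\in B(\mu)$. Since $\ip{\tau}{\zeta^*}>0$, we may subtract a multiple of $\tau$ and assume $\ip{\theta}{\zeta^*}=0$. For each $k$ we have classes $c=c_k+a_N\mu+b_N\zeta^*+o(1)$ with $|c|\to\infty$, $\ip{\tau}{c}\to0$ and $\ip{\theta}{c}\to0$. As $\ip{\tau}{\mu}=0$, the sequence $b_N$ converges, and so $|a_N|\to\infty$. This forces $\ip{\theta}{\mu}=0$, and then $\ip{\theta}{c_k}=0$. Hence $\theta=0$.

Thus, on a residual subset of $\Delta$, the map $f$ is minimal and $B(\mu)=\R\tau$. For $\psi\in V$ and an $N$-run of class $c$, the number $N|\ip{\partial\psi}{c}|$ is at most the oscillation of $\psi$. So $\partial\psi\in\R\tau$, and $\psi$ is linear by minimality.

Now let $h$ be an embedding. Lemma~\ref{l:run} gives $\theta=s\tau$ for some $s$. The Stieltjes integral $\int_0^xe^{-isy}\,dh(y)$ then has invariant increments, so it equals $bx$ for some $b\in\C$. Therefore $h(x)=h(0)+b\int_0^xe^{isy}dy$, which is trivial.
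\end{proof}

For typical IETs the same inequality leaves $g$ dimensions for the angles.

\begin{proposition}\label{p:angles}
If $f$ is typical, then every continuous embedding of $f$ has $\theta=\partial\phi$ for some $\phi\in V$.
\end{proposition}

\begin{proof}
By (P1) the sequence $\mu^{(n)}/\eps_n$ is dense in $\Delta$. An $N$-run of $f_n$ of class $c$ is an $N$-run of $f$ of class $A_{0,n}c$. So it gives $N|\ip{A_{0,n}^T\theta}{c}|\le2\pi$.

Take a rational $\mu_0\in\Delta$ and a small neighbourhood of $\mu_0$ in $\mu_0+\ker\Omega$. All IETs in it have the same rational translation vector, so they are periodic with bounded periods. An itinerary that occurs for one of them occurs for those nearby. Choose $\mu_1$ in the neighbourhood with the largest number of itineraries. All nearby vectors of $\mu_1+\ker\Omega$ have the same itineraries, so they lie in the span of the classes of periodic intervals of $f_{\mu_1}$. This span therefore contains $\ker\Omega$.

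Along a subsequence on which the direction of $\mu^{(n)}$ tends to that of $\mu_1$, the restriction of $A_{0,n}^T\theta$ to $\ker\Omega$ thus tends to zero. The action on $\ker\Omega$ is through a finite group. So $\theta\perp\ker\Omega$, that is, $\theta=\Omega w$ for some $w$.

By Lemma~\ref{l:dense}(a), the vectors $A_{0,n}^T\theta=\Omega w^{(n)}$ are bounded along a subsequence. By (P2), $w\in V_g+\ker\Omega$. Now use Lemma~\ref{l:sew}(a).
\end{proof}

We shall also need long runs that occur just before a given level.

\begin{lemma}\label{l:parallel}
Let $g\ge2$. There are $c_1,\dots,c_g\in\Z^d$, with $\Omega c_1,\dots,\Omega c_g$ independent, and a non-empty open set $\mathcal O$, relatively compact in $\Delta$, with the following property. For every $N$ there is a product $A$ of block matrices such that, for all $\mu\in\mathcal O$ and all $m$, the map $f_{A\mu}$ has an $N$-run of class $\pm Ac_m$.
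\end{lemma}

\begin{proof}
Surfaces with $g$ horizontal cylinders that are independent in absolute homology are dense in every stratum \cite[Lemma 4.4]{Fo}. Marked points only subdivide the cylinders. Choose such a surface $S(\mu_0,\zeta_0)$ with $\zeta_0\in\Gamma^{-1}\mathcal C$, and let $c_m$ be the classes of these cylinders. They persist, with comparable dimensions, for $\mu$ in a neighbourhood $\mathcal O$ of $\mu_0$ and $\zeta$ near $\zeta_0$.

Their holonomies are $(t_m,\eta_m)$, where $\eta_m$ depends only on $\zeta$. Choose $\zeta$ so that every $\eta_m$ is non-zero and $N\eta_m$ is very small. By Poincar\'e recurrence, we may also assume that the backward Rauzy path of $\zeta$, which ends with $\gamma$, contains $\gamma$ infinitely often. Then $S(\mu,\zeta)=S(A\mu,A\zeta)$ for arbitrarily long products $A$ of block matrices. The return times $(A^T)^{-1}(-\Omega\zeta)$ to the transversal of $f_{A\mu}$ are positive, so they tend to zero as the entries of $A$ grow. Fix $A$ for which they are less than every $|\eta_m|$.

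Take a point of this transversal within $|\eta_m|$ of the core curve of cylinder $m$. The horizontal segment of length $(N+2)|t_m|$ to its left stays near the core curve. It lies in the transversal, because the left end of the transversal is singular. Flowing upwards for time $|\eta_m|$ moves its middle part $J$, of length $N|t_m|$, along the segment by $\pm t_m$. Every discontinuity of $f_{A\mu}$ has a singular point less than $|\eta_m|$ above it, so $J$ meets no discontinuity on the way. Thus $J$ is the required run.
\end{proof}

\section{Ergodic estimates for the induction}\label{s:erg}

In this section we show that the spaces $V_k$ are in general position, with a polynomial estimate. We then prove a recurrence property that includes the critical case $\alpha_j+\alpha_k=1$. The first result adapts Guivarc'h's regularity theorem for random matrix products \cite{Gui}.

\begin{lemma}\label{l:angle}
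After decreasing $s_0$, the following holds for $1\le k\le g$, every subspace $W\subset\R^d$ of codimension $k$ and every $\delta>0$. The probability that $V_k$ contains a unit vector within $\delta$ of $W$ is at most $C\delta^{s_0}$.
\end{lemma}

\begin{proof}
Let $\xi$ be a unit $k$-vector of $V_k$, and let $\ell$ range over the compact set of unit decomposable $k$-forms. It suffices to prove $\PP(|\ell(\xi)|\le\delta)\le C\delta^{s_0}$.

\emph{Step 1: no $\ell$ vanishes on $\xi$ almost surely.} Let $\mathcal Z$ be the Zariski closure, in the Grassmannian, of the support of $V_k$. Each block matrix maps $\mathcal Z$ into itself, and hence onto itself. So the stabilizer of $\mathcal Z$ is an algebraic group that contains all products $A$ of block matrices. It contains $D=(D\Gamma)\Gamma^{-1}$, and so it contains the powers of
$$ADA^{-1}:w\mapsto w-\ip{\Omega w}{Ae_d}Ae_d .$$
By Lemma~\ref{l:dense}(b), it contains $G_a:w\mapsto w+\ip{\Omega w}{a}a$ for every $a\in\R^d$.

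Let $W$ be the kernel of $\ell$. Among the $L\in\mathcal Z$ with $L\cap\ker\Omega=0$, choose one that minimizes $\dim(L\cap W)$. Suppose $0\ne w\in L\cap W$, and choose $a\notin L+W$ with $\ip{\Omega w}{a}\ne0$. Then $G_aL\cap W$ is a proper subspace of $L\cap W$, and $G_aL\cap\ker\Omega=0$. This contradicts the choice of $L$. So $L\cap W=0$, as required.

\emph{Step 2: $\PP(\ell(\xi)=0)=0$.} Put $B_n=\bigwedge^kA_{0,n}$. If the event had positive probability, its conditional probability given $\F_n$ would tend to $1$ along some path. Let $\ell_n=\ell B_n/|\ell B_n|$ along that path. By (P1), $\PP(\ell_n(\xi)=0)\to1$. A limit point of $\ell_n$ then contradicts Step 1. By compactness, $\PP(|\ell(\xi)|\le\delta)\to0$ as $\delta\to0$, uniformly in $\ell$.

\emph{Step 3: the rate.} Let $\chi_1>\chi_2$ be the two largest exponents of $B_n$, and fix a small $\epsilon>0$. By (P2), $|\ell B_m|\ge|\ell(\xi)|e^{\chi_1m+o(m)}$. By Step 2, $m^{-1}\log|\ell B_m|\to\chi_1$ in probability, uniformly in $\ell$. The moment bound in (P1) gives the same convergence in $L^1$. By (P1) again, for a fixed large $m_0$, the conditional mean of $\log|\ell B_{n+m_0}|-\log|\ell B_n|$ given $\F_n$ is at least $(\chi_1-\epsilon/2)m_0$.

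These increments have bounded conditional exponential moments, so Chernoff's bound applies. Submultiplicativity gives upper bounds for norms in the same way. Thus, outside a set of probability $Ce^{-cn}$, we have for all $m\ge n$
$$|\ell B_m|\ge e^{(\chi_1-\epsilon)m},\quad \|B_m\|\le e^{(\chi_1+\epsilon)m},\quad \|{\textstyle\bigwedge^2}B_m\|\le e^{(\chi_1+\chi_2+\epsilon)m},\quad\|A_m\|\le e^{\epsilon m}.$$

The ratio $r_m$ of the second singular value of $B_m$ to the first is then at most $e^{(\chi_2-\chi_1+3\epsilon)m}$. Let $\xi_m$ be a unit vector along the major axis of the image of the unit ball under $B_m$. As in the proof of Oseledets' theorem, these axes converge to $\R\xi$, and consecutive ones make an angle of at most $C\|A_m\|^{dk}r_m$. Also $|\ell(\xi_n)|\ge e^{-2\epsilon n}-r_n$. If $\epsilon$ is small enough, then $|\ell(\xi)|>e^{-3\epsilon n}$ for all $n$ beyond a bound independent of $\ell$. This proves the lemma.
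\end{proof}

Fix subspaces $\R^d=U_1\supset U_2\supset\dots\supset U_g$, where $U_k$ has codimension $k-1$ and $U_2=(1,\dots,1)^\perp$. The spaces $U_k^{(n)}=A_{0,n}^{-1}U_k$ are $\F_n$-measurable, and $U_2^{(n)}=(q^{(n)})^\perp$. For typical $\mu$, the space $U_k\cap V_k$ is spanned by a unit vector $w_k\notin V_{k-1}$. For each $\psi\in V_k\setminus V_{k-1}$ there is $c\ne0$ such that
\begin{equation}\label{e:lead}
\psi^{(n)}=c\,w_k^{(n)}+o(|w_k^{(n)}|).
\end{equation}
For every $\F_n$-measurable linear map $M$ we have
\begin{equation}\label{e:nc}
\PP\Big(|Mw_k^{(n)}|<\delta\,\big\|M|_{U_k^{(n)}}\big\|\,|w_k^{(n)}|\ \Big|\ \F_n\Big)\le C\delta^{s_0}.
\end{equation}
To see this, apply (P1) and Lemma~\ref{l:angle} to the hyperplane of $U_k^{(n)}$ orthogonal to the direction most expanded by $M$.

Now fix $2\le j,k\le g$, possibly equal, and define
$$R_n=|q^{(n)}|\,|w_j^{(n)}|\,|w_k^{(n)}|,\qquad S_n=\sum_{m<n}\|A_m\|^{2d}R_m,$$
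$$\kappa(m,n)=\frac{|q^{(m)}|}{|q^{(n)}|}\,\big\|A_{m,n}|_{U_j^{(n)}}\big\|\,\big\|A_{m,n}|_{U_k^{(n)}}\big\|,\qquad K_n=1+\sum_{m<n}\|A_m\|^{2d}\kappa(m,n).$$
Then $\kappa$ is submultiplicative and $R_m\le\kappa(m,n)R_n$. So
\begin{equation}\label{e:SK}
S_n\le K_nR_n .
\end{equation}
The advantage of $K_n$ over $S_n/R_n$ is that it is $\F_n$-measurable. When $\alpha_j+\alpha_k=1$, the next result is an analogue of the recurrence of critical random affine recursions \cite{BBE}.

\begin{proposition}\label{p:rec}
If $\alpha_j+\alpha_k\le1$, then $\liminf K_n<\infty$ almost surely.
\end{proposition}

\begin{proof}
\emph{Step 1: for every $M>1$ there is $H$ such that, for all $n$,}
\begin{equation}\label{e:gain}
\PP\Big(\min_{1\le t\le H}\kappa(n,n+t)<1/M\ \Big|\ \F_n\Big)\ge3/4 .
\end{equation}
A \emph{state} is a balanced unit vector $q$ together with subspaces $U,U'\subset q^\perp$ of codimensions $j-1$ and $k-1$ in $\R^d$. States form a compact set. Let $\kappa_t$ be $\kappa(0,t)$ computed from a given state in place of $(q^{(0)},U_j,U_k)$. The function $\PP(\min_{1\le t\le H}\kappa_t\ge1/M)$ is upper semicontinuous in the state and decreases with $H$. By Dini's theorem and (P1), it suffices to show that $\inf_t\kappa_t=0$ almost surely for each state.

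Pass to the natural extension and take unit vectors $y\in E_j$ and $y'\in E_k$. Then $\log(|y^{(t)}||y'^{(t)}|/\eps_t)$ is a Birkhoff sum with mean $\chi(1-\alpha_j-\alpha_k)\ge0$. Atkinson's theorem \cite{At} says that, for mean zero, almost every point of a set of positive measure returns to that set infinitely often with Birkhoff sum in $(-1,1)$. For positive mean we use the ergodic theorem instead. In both cases there is almost surely a sequence $t\to\infty$ along which the sum exceeds $-1$ and the Oseledets projections at level $t$ are bounded.

By Lemma~\ref{l:angle}, $U\cap V_{j-1}=0$ almost surely. So every unit vector $w\in U$ has a component of definite size in an Oseledets space that decays no faster than $E_j$. Along our sequence, $|w^{(t)}|\ge c|y^{(t)}|$ uniformly in $w$. The same holds for $U'$ and $y'$. Therefore $\liminf\kappa_t<\infty$.

Next let $A=D^N\Gamma$, and let $q$ be balanced. Then $|A^Tq|\ge cN|q|$. The matrix $D^{-N}$ preserves the first $d-1$ coordinates, and on $q^\perp$ these control the last one. So $|w|\le C|A^{-1}w|$ on $q^\perp$, with $C$ independent of $N$. An occurrence of the path $D^N\gamma$ at level $t$ thus multiplies $\kappa_t$ by at most $C/N$. The recurrence principle now gives $\inf\kappa_t=0$.

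\emph{Step 2: a drift inequality.} Put $\eta=s_0/(4d)$. Choose $M$ with $(M/2)^\eta\ge4$, and take $H$ from \eqref{e:gain}. Define stopping times by $n_0=1$, letting $n_{r+1}$ be the first $n\in(n_r,n_r+H]$ with $\kappa(n_r,n)<1/M$, or $n_r+H$ if there is none. Put $Y_r=K_{n_r}^{-\eta}\le1$.

With conditional probability at least $1/2$, such an $n$ exists and the next $H$ matrices have norm below a fixed constant. In that case submultiplicativity gives $K_{n_{r+1}}\le K_{n_r}/M+C$. So there is a constant $K_*$ such that
\begin{equation}\label{e:drift}
\EE(Y_{r+1}\mid\F_{n_r})\ge2Y_r\qquad\text{whenever }K_{n_r}\ge K_* .
\end{equation}

\emph{Step 3: $\sum Y_r=\infty$.} By Step 1, $R_n$ is unbounded, so $S_n\to\infty$. Hence the numbers $\delta_r=1-S_{n_r}/S_{n_{r+1}}\in(0,1)$ have infinite sum. Write $n=n_r$. Since $\|A^{-1}\|\le\|A\|^{d-1}$, we have
$$\delta_r\le H\prod_{t<H}\|A_{n+t}\|^{2d}\cdot\frac{K_nR_n}{R_n+S_n}\cdot\frac1{K_n}.$$

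By \eqref{e:nc}, each variable $\kappa(m,n)R_n/R_m$ has a conditional moment of order $2\eta$ bounded by a constant. The middle factor above is a harmonic mean of these variables and of $1$, with $\F_n$-measurable weights. By Jensen's inequality it satisfies the same moment bound. By (P1), the first factor also has a bounded conditional moment of order $2\eta$. The Cauchy--Schwarz inequality gives
$$\EE(\delta_r\mid\F_{n_r})\le\EE(\delta_r^\eta\mid\F_{n_r})\le CY_r .$$
Stopping when the partial sums of $Y_r$ exceed a given bound, we see that $\sum\delta_r<\infty$ almost surely on the set where $\sum Y_r<\infty$. So this set is null.

Finally, by L\'evy's extension of the Borel--Cantelli lemma \cite{DF}, the partial sums of $Y_{r+1}$ and of $\EE(Y_{r+1}\mid\F_{n_r})$ diverge together and have ratio tending to $1$. By \eqref{e:drift}, we must have $K_{n_r}<K_*$ infinitely often.
\end{proof}

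\section{Convex atoms and the classification of embeddings}\label{s:class}

In this section we prove the main theorem and derive its consequences.

\begin{theorem}\label{t:main}
Let $\pi$ be irreducible. For almost every $\mu\in\Delta$, every continuous embedding $h$ of $f_\mu$ into a $d$-PWI has the form
$$h=a+b\,h_{\phi,v},$$
where $a\in\C$, $b\in\C\setminus\{0\}$, $\phi,v\in V$ and $\alpha(\phi)+\alpha(v)>1$. The angles of the PWI are $\partial\phi$ modulo $2\pi$.
\end{theorem}

\subsection{A long twist} We first describe a pattern that occurs infinitely often in a typical Rauzy path. Fix a label $l\ge2$, and a path from $\pi$ to a vertex at which $l$ labels the last interval. Such a path exists, because the left endpoint of an interval does not move during the induction until that interval is last. For $l=d$ take the empty path.

Suppose that from level $n$ the induction follows this path, giving a map $f''$. Suppose that it then goes $N\ge2$ times round the loop in which $l$ always wins, giving a map $f'$ of an interval $I'$. Let $z$ be the left endpoint of the last interval of $f'$, and let $t$ be the total length of the losers. The maps $f'$ and $f''$ have the same intervals except for the last. The last interval of $f''$ is $[z,|I'|+Nt)$, and $f''$ translates it by $-t$. So the intervals $[z+mt,z+(m+1)t]$, for $-1\le m<N$, are all equivalent.

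The ratios of the return times of $f''$ are bounded by a fixed integer $p$. Choose $L=[z-\delta,z]$, with $0<\delta<t$ depending only on $f'$, so that the points of $[z-\delta,z)$ share their $f'$-itinerary of length $p$. They then share their $f$-itinerary for at least as long as any return time of $f''$. By \eqref{e:floor}, the orbit of $z$ reaches $x_{l-1}$ within that time, and it meets no earlier discontinuity. Hence
\begin{equation}\label{e:lift}
L\cup[z,z+2t]\text{ is equivalent to its translate by }x_{l-1}-z .
\end{equation}

Write $\|\psi\|$ for the oscillation of $\psi$ on $I'$. If $f'$ is minimal, there is a constant $C$, depending only on $f'$, such that the following hold for all $\phi,v\in V(f')$.
\begin{itemize}
\item[(T1)] Each interval of $f'$ can be cut into at most $C$ intervals equivalent to subintervals of $L$.
\item[(T2)] $\int_L(\max_Lv-v)\,dx\ge t\|v\|/C$. In particular, $v$ oscillates by at least $\|v\|/C$ on $L$.
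\item[(T3)] There are equivalent intervals $[x,y],[x',y']\subset L$ with
$$|\phi(x')-\phi(x)|\,|v(y)-v(x)|\ge\|\phi\|\|v\|/C .$$
\end{itemize}
Indeed, (T1) follows by inducing on $L$. It implies that a non-zero element of $V(f')$ is constant on no interval. So for non-zero $\phi$ and $v$ the integral in (T2) is positive. So is the supremum of the products in (T3), since we can take $x'$ on the dense orbit of $x$ and $y$ close to $x$. The space $V(f')$ has finite dimension, because $\partial$ is injective on it. So compactness gives (T2) and (T3).

Fix a set of positive measure of normalized length vectors of $f'$ on which one constant $C$ works. Let $\mathcal E_n(l,N)$ be the event that the above path occurs at level $n$ and $f'$ lies in this set. By (P1), $\PP(\mathcal E_n(l,N)\mid\F_n)\ge c(N)>0$. So for typical $f$ each of these events occurs infinitely often. \emph{In what follows, constants do not depend on $N$ or $n$, and $o(\cdot)$ refers to $n\to\infty$ with $N$ fixed.}

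Let $\psi\in V$ with $\alpha(\psi)<1$. The increment $\psi_t=\psi(x+t)-\psi(x)$ is constant for $z-t\le x\le |I'|+(N-1)t$. The increments of $\psi$ over the intervals of $f''$, weighted by the return times, add up to $\psi(1)$. All return times are comparable to $1/\eps_n$. So the increment over the last interval is at most $C\|\psi\|+O(\eps_n)$ in modulus. This increment is $N\psi_t+O(\|\psi\|)$, and $\eps_n=o(|\psi^{(n)}|)$ by (P2). Thus, on $\mathcal E_n(l,N)$ with $n$ large,
\begin{equation}\label{e:tile}
|\psi^{(n)}|\le C\|\psi\|,\qquad|\psi_t|\le C\|\psi\|/N,\qquad\eps_n^\beta=o(\|\psi\|)\ \text{ for }\beta>\alpha(\psi).
\end{equation}

\begin{lemma}\label{l:incr}
Let $f$ be typical, $2\le l\le d$ and $\psi\in V$. Suppose that near $x_{l-1}$ there is a function
$$\rho(x)=\psi(x)-\psi(x_{l-1})+O^*(|x-x_{l-1}|^\beta)$$
with $(x-x_{l-1})\rho(x)\ge0$. Then $\alpha(\psi)\ge\min(1,\beta)$.
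\end{lemma}

\begin{proof}
Suppose not, and work on $\mathcal E_n(l,N)$. For $x\in L$, \eqref{e:lift} and \eqref{e:tile} give
$$\psi(z)+o(\|\psi\|)\ge\psi(x)=\psi(x+t)-\psi_t\ge\psi(z)-C\|\psi\|/N-o(\|\psi\|).$$
For large $N$ this contradicts (T2).
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}} Let $f$ be typical and let $h$ be a continuous embedding. By Proposition~\ref{p:angles}, $\theta=\partial\phi$ with $\phi\in V$.

\smallskip
\emph{Step 1: the leading term.} The function
$$Z([x,y])=e^{-i\phi(x)}\big(h(y)-h(x)\big)$$
is invariant. For consecutive intervals $J_1,J_2$ it satisfies
\begin{equation}\label{e:chen}
Z(J_1\cup J_2)=Z(J_1)+e^{i\phi(J_1)}Z(J_2).
\end{equation}
Put $\sigma=\alpha(\phi)+\alpha(h)>\alpha(h)$. By Lemma~\ref{l:sew}(b) there are $u,v\in V$ such that $\Psi=u+iv$ satisfies
\begin{equation}\label{e:Z}
Z(J)=\Psi(J)+O^*(|J|^\sigma).
\end{equation}
Hence $\alpha(\Psi)=\alpha(h)$. If $\sigma>1$, then taking Riemann sums gives
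\begin{equation}\label{e:int}
h(x)=h(0)+\int_0^xe^{i\phi}\,d\Psi .
\end{equation}
If $\alpha(h)=1$, then $\Psi$ is linear and the theorem follows. So assume $\alpha(h)<1$.

The disjoint convex sets $X_{l-1}$ and $X_l$ are separated by a line, which must pass through $h(x_{l-1})$. So there is a unit complex number $\nu_l$ such that
\begin{equation}\label{e:sep}
(x-x_{l-1})\,\Re\Big(\bar\nu_l\,e^{-i\phi(x_{l-1})}\big(h(x)-h(x_{l-1})\big)\Big)\ge0\qquad(x\in I_{l-1}\cup I_l).
\end{equation}
Rotate the plane so that $\nu_d=1$. By \eqref{e:Z} and Lemma~\ref{l:incr}, $\alpha(\Re(\bar\nu_l\Psi))\ge\min(1,\sigma)$ for every $l\ge2$. Therefore
\begin{equation}\label{e:uv}
\alpha(u)\ge\min(1,\sigma),\qquad\alpha(v)=\alpha(h),\qquad\nu_l=\pm1 .
\end{equation}

Put $P=\Re Z$. On $\mathcal E_n(d,N)$ put $Y(x)=e^{-i\phi(z)}(h(x)-h(z))$ and $\rho=\Re Y$. By \eqref{e:lift} and \eqref{e:sep},
\begin{equation}\label{e:sign}
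\rho\le0\ \text{ on }L,\qquad\rho\ge0\ \text{ on }[z,z+2t].
\end{equation}

\smallskip
\emph{Step 2: a lower bound for $P$.} Assume in this step that $\alpha(\phi)<1$. We show that all $\nu_l$ equal $1$, and that on $\mathcal E_n(d,N)$, with $N$ and then $n$ large,
\begin{equation}\label{e:lower}
\ip{q^{(n)}}{P^{(n)}}\ge cN\,|q^{(n)}|\,|\phi^{(n)}|\,|v^{(n)}| .
\end{equation}

Put $Q=\|\phi\|\|v\|$ and $P_*=P([z,z+t])\ge0$. By \eqref{e:tile}, \eqref{e:Z} and \eqref{e:uv}, we have $Z(J)=iv(J)+o(\|v\|)$ whenever $|J|\le\eps_n$. For $x\in L$ we have $Y(x+t)=Y(z+t)+e^{i\phi_t}Y(x)$. Taking real parts and using \eqref{e:sign} and \eqref{e:tile}, we get
$$-P_*-CQ/N\le\rho(x)\le0\qquad(x\in L).$$
On the other hand, for $[x,y]\subset L$ we have $Y(y)-Y(x)=e^{i(\phi(x)-\phi(z))}Z([x,y])$, so
$$\rho(y)-\rho(x)=P([x,y])-\big(\phi(x)-\phi(z)\big)\big(v(y)-v(x)\big)+o(Q).$$
Apply this to the two intervals in (T3) and subtract. The terms in $P$ cancel, which leaves $Q/C\le2P_*+CQ/N+o(Q)$. So $Q\le CP_*$ when $N$ is large.

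The last two displays now give $|P(J)|\le CP_*$ for all $J\subset L$. By (T1) and \eqref{e:chen}, the same bound holds for each interval of $f'$. These include the $I_k^{(n)}$ with $k<d$.

The interval $I_d^{(n)}$ consists of $N$ copies of $[z,z+t]$, followed by a copy of the last interval of $f'$. By \eqref{e:tile}, each of the $N$ copies has $|Z|\le C\|v\|/N$, and the angles that arise in \eqref{e:chen} are at most $N|\phi_t|\le C\|\phi\|$. So the total error in adding up the values of $P$ is $O(Q)$, and
$$P^{(n)}=NP_*\,e_d+O(P_*).$$
Since $q^{(n)}$ is balanced, this and \eqref{e:tile} prove \eqref{e:lower}.

Now consider the step of the induction just before the copy of $\gamma$ that ends at level $n$. Its interval with label $l$ is a union of $\Gamma_{lk}\ge1$ floors of each tower $k$ of level $n$. The value of $P$ on it is $\Gamma_{ld}NP_*+O(P_*)>0$. By \eqref{e:floor} it is equivalent to an initial segment of $I_l$. So \eqref{e:sep} forces $\nu_l=1$.

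\smallskip
\emph{Step 3: $\sigma>1$.} Suppose not. Then $\alpha(\phi)=\alpha_j$ and $\alpha(v)=\alpha_k$, with $j,k\ge2$ and $\alpha_j+\alpha_k\le1$. By \eqref{e:lead} and \eqref{e:Z}, we have $|\phi^{(n)}|\asymp|w_j^{(n)}|$ and $|Z^{(n)}|\le C|v^{(n)}|\asymp|w_k^{(n)}|$. So \eqref{e:chen} gives
$$|P^{(n)}-A_nP^{(n+1)}|\le C\|A_n\|^2|\phi^{(n+1)}||Z^{(n+1)}|\le C\|A_n\|^{2d}|w_j^{(n)}||w_k^{(n)}| .$$
Pair this with $q^{(n)}$, use $q^{(n+1)}=A_n^Tq^{(n)}$, and sum over the levels. With \eqref{e:SK} we obtain
$$|\ip{q^{(n)}}{P^{(n)}}|\le CS_n\le CK_nR_n\qquad(n\ge1).$$
Comparing with \eqref{e:lower}, we find $K_n\ge cN$ on $\mathcal E_n(d,N)$ for large $N$ and $n$.

But by Proposition~\ref{p:rec} there is an integer $K$ with $K_n\le K$ infinitely often. Since $K_n$ is $\F_n$-measurable, the recurrence principle shows that, for typical $f$ and every $N$, the event $\mathcal E_n(d,N)$ occurs at infinitely many of these levels. This is a contradiction.

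\smallskip
We now know that \eqref{e:int} holds and, by \eqref{e:uv}, that $u(x)=rx$ for some real $r$. If $r\ne0$, then $h=h(0)+r\,h_{\phi,v/r}$ and the theorem is proved. It remains to exclude $r=0$, that is, $h=h(0)+i\int e^{i\phi}dv$.

\smallskip
\emph{Step 4: $r=0$ and $\phi$ is linear.} If $\phi=0$, then $v$ is injective and so monotone. The identity $\ip{q^{(n)}}{v^{(n)}}=v(1)$ gives $v^{(n)}=O(\eps_n)$, which contradicts $\alpha(v)<1$.

If $\phi(x)=sx$ with $s\ne0$, work on $\mathcal E_n(d,N)$. Integration by parts gives
$$\rho(y)=-s\int_z^y\cos\big(s(x-z)\big)\big(v(y)-v(x)\big)\,dx .$$
Let $y$ maximize $v$ on $[z+t,z+2t]$. Then $v(y)-v(x)\ge-|v_t|$ on $[z,y]$, and $v(y)\ge\max_{L+t}v-|v_t|$. By (T2) and \eqref{e:tile}, the integral is positive for large $N$ and $n$. In the same way it is negative when $y$ minimizes $v$. This contradicts \eqref{e:sign}.

\smallskip
\emph{Step 5: $r=0$ and $\alpha(\phi)<1$.} Let $\alpha(\phi)=\alpha_j$ and $\alpha(v)=\alpha_k$. Fix $\beta<\alpha_j$ and $\beta'<\alpha_k$ with $\beta+\beta'>1$, and put $Q_n=|\phi^{(n)}||v^{(n)}|$. Take $\mathcal O$ and $c_1,\dots,c_g$ from Lemma~\ref{l:parallel}.

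Choose a set $\mathcal O'\subset\mathcal O$ of positive measure on which $[\psi]_\beta\le C|\psi^{(0)}|$ for all $\psi\in V_j$, and $[\psi]_{\beta'}\le C|\psi^{(0)}|$ for all $\psi\in V_k$. If $\mu^{(n)}/\eps_n\in\mathcal O'$, these bounds apply, after rescaling, on each floor of level $n$. An interval of length $O(\eps_n)$ meets boundedly many of these floors. So \eqref{e:young} gives
\begin{equation}\label{e:area}
Z(J)=iv(J)+O(Q_n)\qquad\text{for }|J|=O(\eps_n).
\end{equation}

The functionals $\ell_m(w)=\ip{\Omega w}{c_m}$ are independent, and $U_g^{(n)}$ has codimension $g-1$. By compactness there is an $\F_n$-measurable index $m$ such that $\ell_m$ has norm at least $c$ on $U_g^{(n)}$, and hence on $U_j^{(n)}$ and $U_k^{(n)}$. By (P1) and \eqref{e:nc}, there is $\delta_0>0$ such that the event
$$\mu^{(n)}/\eps_n\in\mathcal O',\qquad|\ell_m(w_j^{(n)})|\ge\delta_0|w_j^{(n)}|,\qquad|\ell_m(w_k^{(n)})|\ge\delta_0|w_k^{(n)}|$$
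has conditional probability bounded below. For each $N$, the blocks given by Lemma~\ref{l:parallel} end at infinitely many levels $n$. By the recurrence principle, the event occurs at infinitely many of these.

At such a level, $f$ has an $N$-run of class $\pm A_{0,n}c_m$. Let $t=|\ell_m(\mu^{(n)})|=O(\eps_n)$ now denote the size of its translation. The increments of $\phi$ and $v$ over an interval of length $t$ in the run are $\phi_t=\pm\ell_m(\phi^{(n)})$ and $v_t=\pm\ell_m(v^{(n)})$. By \eqref{e:lead}, for large $n$,
\begin{equation}\label{e:big}
|\phi_tv_t|\ge\delta_0^2Q_n/2 .
\end{equation}

Let $[x,y]$ be the closure of the set of all points with the itinerary of the run. Its length is at least $Nt$, and tends to zero as $n\to\infty$ by minimality. Since it is maximal, it is equivalent to an initial segment of some $\overline{I_l}$ and to a final segment of some $\overline{I_{l'}}$. Applying $f^{-1}$ once if necessary, we may assume $l>1$ and $l'<d$. All $\nu_l$ equal $1$ by Step 2, so \eqref{e:sep} gives
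$$\Re\Big(e^{-i\phi(x)}\big(h(x+Nt)-h(x)\big)\Big)\ge0,\qquad\Re\Big(e^{-i\phi(y)}\big(h(y)-h(y-Nt)\big)\Big)\ge0 .$$
The two complex numbers here are
$$\sum_{p=0}^{N-1}e^{ip\phi_t}Z([x,x+t])\qquad\text{and}\qquad\sum_{p=1}^{N}e^{-ip\phi_t}Z([y-t,y]).$$
By \eqref{e:area}, for large $n$ the two inequalities become
$$-\tfrac12N(N-1)\phi_tv_t+O(NQ_n)\ge0,\qquad\tfrac12N(N+1)\phi_tv_t+O(NQ_n)\ge0 .$$
Hence $|\phi_tv_t|\le CQ_n/N$. For large $N$ this contradicts \eqref{e:big}, and the theorem is proved.\qed

\subsection{Regularity and uniqueness}

\begin{corollary}\label{c:reg}
Let $f$ be typical and let $h=a+b\,h_{\phi,v}$ be a continuous embedding.

(a) If $v$ is linear, then $h$ is $C^1$ with constant speed, and $\alpha(h')=\alpha(\phi)\in\{\alpha_1,\dots,\alpha_g\}$. It is trivial exactly when $\phi$ is linear.

(b) If $\alpha(v)=\alpha_k<1$, then every subarc of the curve has box dimension $2-\alpha_k$.

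(c) If $g=1$, then $h$ is trivial. If $g=2$, then $\phi$ or $v$ is linear.
\end{corollary}

\begin{proof}
In case (a), $h'$ is a constant multiple of $e^{i\phi}$.

In case (b), \eqref{e:local} shows that the curve is locally bi-Lipschitz equivalent to the graph of $v$. An interval of length between $2\eps_n$ and $2\eps_{n-1}$ contains a floor of level $n$, and hence floors of all towers of level $n+1$. So $v$ oscillates by $\eps^{\alpha_k+o(1)}$ on every interval of length $\eps$, uniformly. This gives the dimension.

For (c), $V$ consists of linear functions when $g=1$. When $g=2$, we have $\alpha_2\in\{1/3,1/2\}$ by \cite{Ba}, so $2\alpha_2\le1$.
\end{proof}

By Theorem~\ref{t:exist}, all the exponents and dimensions in (a) and (b) occur. The next result is a counterpart, for all $d$, of the uniqueness theorem for $3$-PWIs in \cite{AGPR}.

\begin{corollary}\label{c:unique}
Let $f$ be typical. If a $d$-PWI carries two different continuous embeddings of $f$, with the same numbering of the atoms, then its angles are congruent modulo $2\pi$ to a real multiple of $\tau$.
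\end{corollary}

\begin{proof}
Let $h,\tilde h$ be the embeddings. The function $e^{i(\tilde\phi-\phi)}$ is continuous and $f$-invariant, so $\tilde\phi=\phi$. In the same way $\tilde h-h=ce^{i\phi}$ for a constant $c\ne0$.

Use the same line between $X_{d-1}$ and $X_d$ for both embeddings, and rotate so that $\nu_d=1$. The line contains $h(x_{d-1})$ and $\tilde h(x_{d-1})$, so $\Re c=0$. By the proof of Theorem~\ref{t:main}, both $P(J)$ and $\tilde P(J)$ are $O(|J|)$. Their difference is $\Im(c)\sin\phi(J)$. So $\phi$ is Lipschitz, and hence linear.
\end{proof}

\section{Questions and conclusions}\label{s:disc}

For a typical IET the angles of an embedding form a continuous coboundary. The tangent exchange map $(x,y)\mapsto(f(x),y+\theta_j)$ of \cite{AGPR} then preserves $y-\phi(x)$ modulo $2\pi$. It was suggested there that this map is usually minimal. We see that it is never minimal over a typical IET.

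The $4$-PWI studied numerically in \cite{AGPR} has a permutation with $g=2$ and $\alpha_2=1/3$, and its angles satisfy $\theta_1\equiv\theta_2\equiv\theta_3\not\equiv0$. Such angles are not congruent to a multiple of a vector $\tau$ with rationally independent entries. By Corollary~\ref{c:reg}, any of its curves that carries a typical IET with this permutation is $C^{1+\beta}$ for all $\beta<1/3$, however rough it may look.

Convexity of the atoms is needed in Theorem~\ref{t:main}. Take $\phi\in V$ with small oscillation and $\alpha(\phi)\le1/2$, and let $h=h_{\phi,0}+e^{i\phi}$. This curve intertwines $f$ with the same isometries as $h_{\phi,0}$. It is injective, because for $x<y$ the chord $h(y)-h(x)$ has a positive component along $e^{i(\phi(x)+\phi(y))/2}$. But $\alpha(\phi)+\alpha(h)\le1$, so its $d$ pieces do not lie in disjoint convex sets.

We leave three questions open.
\begin{itemize}
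\item Every admissible pair occurs once $\phi$ is scaled down. How large can $\phi$ be before the curve meets itself or its pieces cease to lie in disjoint convex sets?
\item What is the classification if the atoms need not be convex? Proposition~\ref{p:angles} and Theorem~\ref{t:generic} remain valid in that setting.
\item Theorems~\ref{t:main} and~\ref{t:generic} do not cover a null, meagre set of IETs. Which further curves occur there, for example for self-similar IETs?
\end{itemize}

\end{document}
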